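\documentclass[12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A short proof of constant-factor optimality for the
finite-dimensional Witsenhausen counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grover, Park and Sahai proved that linear and lattice-based strategies for the
$m$-dimensional Witsenhausen counterexample come within a factor $100\xi^2$ of
an explicit lower bound on the optimal cost, where $\xi$ is the packing-covering
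ratio of the lattice. We give a short, self-contained proof of this theorem, with
the same lower bound and the smaller factor $36\xi^2$. The idea is to scale the
lattice so that its packing sphere is the sphere at which the lower bound
truncates the noise. One change of measure then gives the lower bound inside the
sphere and the upper bound outside it. The two bounds carry the same exponential
factor, which therefore never has to be estimated.
\end{abstract}

\section{Introduction}

Two controllers with different information can make even a linear-quadratic-Gaussian
problem difficult. Witsenhausen~\cite{Wit} showed this in 1968 with a two-stage
system in which a nonlinear strategy beats every linear one. Mitter and
Sahai~\cite{MS} later showed that quantizing the state can beat linear strategies
by an unbounded factor.

One line of research since then studies the exact optimum of the scalar problem.
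Wu and Verd\'u~\cite{WV} recast it in terms of optimal transport. Among recent
preprints, Lu and Li~\cite{LL} determine the parameters for which linear
strategies are optimal, and Quartz \emph{et al.}~\cite{QSDL} locate the optimal
cost at the usual benchmark parameters to within $0.01\%$ by a computer-assisted
argument.

A second line asks for guarantees that are uniform in the parameters. Grover and
Sahai~\cite{GS} obtained a constant-factor guarantee in the limit of infinite
dimension. Grover, Park and Sahai~\cite[Theorem~4]{GPS} obtained one in every
finite dimension: the best of two linear strategies and a lattice quantizer costs
at most $100\xi^2$ times an explicit ``sphere-packing'' lower bound. For
\emph{bounded} noise there is a much easier argument~\cite{Toy}, because a coarse
quantizer is then decoded without error. Its constant grows with the bound on the
noise, so it does not cover the Gaussian problem.

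With Gaussian noise, the second-stage cost of a quantizer is exponentially small
in the product of dimension and input power, and the lower bound has to match
this decay. In~\cite{GPS} the two sides are treated separately. The lattice error
is estimated by Chernoff bounds. The lower bound uses a change of measure, the
data-processing inequality, the rate-distortion converse, and a capacity estimate
for truncated Gaussian noise. The lower bound is then evaluated in three regimes,
and the two exponents are reconciled by a numerically checked transcendental
inequality.

We observe that the exponents can be made equal from the start. The lower bound
compares the true noise with a stronger Gaussian noise inside a sphere, where
their likelihood ratio is at least some number $\beta$. Outside that sphere the
ratio is at most $\beta$. If the sphere is also the packing sphere of the lattice,
all decoding errors occur outside it. Both second-stage bounds are then multiples
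of $\beta$, and comparing them takes one moment of a chi-square variable. We also
derive the lower bound itself from one application of Jensen's inequality.

The strategies, the formula for the lower bound, and the truncated test noise are
those of~\cite{GPS}, and the triangle-inequality step comes from~\cite{GS}. Using
a likelihood-ratio threshold on both of its sides is the classical argument of
Neyman and Pearson~\cite{NP}. Our contribution is to tie the two spheres together
and to draw the short proof from this. The factor $100\xi^2$ becomes $36\xi^2$,
and the dimension-free factor $1600$ becomes $324$.\footnote{Theorem~4
of~\cite{GPS} also reports a MATLAB evaluation giving a ratio below $8$ for $m=1$.
That numerical observation is not proved there, and we do not prove it here. The
proved scalar factor is $100$ in~\cite{GPS} and $36$ here.}

Section~\ref{sec:notation} states the problem and the change of measure.
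Sections~\ref{sec:lattice} and~\ref{sec:lower} derive the upper and lower bounds,
Section~\ref{sec:ratio} compares them, and Section~\ref{sec:conclusions} concludes.

\section{Notation and problem statement}
\label{sec:notation}

Fix an integer $m\ge1$ and numbers $k,\sigma_0>0$. The initial state
$\bX_0\sim\mathcal N(0,\sigma_0^2\mathbb I_m)$ and the noise
$\bZ\sim\mathcal N(0,\mathbb I_m)$ are independent. A strategy is a pair
$\gamma=(\gamma_1,\gamma_2)$ of measurable maps from $\R^m$ to $\R^m$. The first
controller moves the state to $\bX_1=\bX_0+\gamma_1(\bX_0)$, and the second
estimates $\bX_1$ from $\bX_1+\bZ$. The \emph{power} and the \emph{second-stage
cost} of $\gamma$ are
\[
P^{(\gamma)}=\frac1m\E\|\gamma_1(\bX_0)\|^2,\qquad
\bar J_2^{(\gamma)}=\frac1m\E\|\bX_1-\gamma_2(\bX_1+\bZ)\|^2 .
\]
The optimal cost is
$\bar J_{\min}=\inf_\gamma\big(k^2P^{(\gamma)}+\bar J_2^{(\gamma)}\big)$.

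We use two linear strategies. \emph{Zero-forcing} takes $\gamma_1(\bx)=-\bx$ and
$\gamma_2=0$; it has power $\sigma_0^2$ and second-stage cost $0$.
\emph{Zero-input} takes $\gamma_1=0$ and
$\gamma_2(\by)=\sigma_0^2\by/(\sigma_0^2+1)$; it has power $0$ and second-stage
cost $\sigma_0^2/(\sigma_0^2+1)$.

Write $\varphi_v$ for the density of $\mathcal N(0,v\mathbb I_m)$, and let
$T=\|\bZ\|^2/m$. Both bounds have two parameters: the standard deviation $s\ge1$
of a test noise $s\bZ$, and a truncation level $L>0$. Put
\[
p=\Pr(T<L^2),\qquad d=\E[T\mid T<L^2],\qquad
\varepsilon=\E\big[T\ind{T\ge L^2}\big],
\]
\[
r=sL\sqrt m,\qquad \beta=s^m e^{-mL^2(s^2-1)/2}.
\]
Since $\E T=1$, we have $d\le1$ and $pd=1-\varepsilon$.

\begin{lemma}[The two sides of a sphere]
\label{lem:sphere}
For every measurable $F:\R^m\to[0,\infty]$,
\begin{align}
\E\big[F(\bZ)\ind{\|\bZ\|<r}\big]&\ge\beta\,\E\big[F(s\bZ)\ind{T<L^2}\big],
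\label{eq:inside}\\
\E\big[F(\bZ)\ind{\|\bZ\|\ge r}\big]&\le\beta\,\E\big[F(s\bZ)\ind{T\ge L^2}\big].
\label{eq:outside}
\end{align}
\end{lemma}
\begin{IEEEproof}
For measurable $G\ge0$, the substitution $\bz\mapsto s\bz$ gives
\[
\E\,G(\bZ)=\E\big[s^me^{-mT(s^2-1)/2}\,G(s\bZ)\big].
\]
The weight is at least $\beta$ when $T<L^2$, that is, when $\|s\bZ\|<r$. Otherwise
it is at most $\beta$.
\end{IEEEproof}

\section{Lattice-based strategies}
\label{sec:lattice}

\begin{definition}[Lattices and their radii]
A \emph{lattice} $\Lambda$ is a discrete additive subgroup of $\R^m$ that spans
$\R^m$. Its \emph{packing radius} $r_p$ is half the least distance between two of
its points. Its \emph{covering radius} is
$r_c=\sup_{\bx}\operatorname{dist}(\bx,\Lambda)$. Its \emph{packing-covering
ratio} is $\xi=r_c/r_p\ge1$, which is unchanged by scaling.
\end{definition}

In the \emph{lattice strategy}, the first controller moves $\bX_0$ to a nearest
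lattice point, and the second outputs a lattice point nearest to its observation.
Ties are broken by a fixed enumeration of $\Lambda$.

\begin{theorem}
\label{thm:upper}
Let $s\ge1$ and $L>0$, and scale $\Lambda$ so that $r_p=r$. The lattice strategy
then satisfies
\[
P^{(\gamma)}\le\xi^2s^2L^2,\qquad \bar J_2^{(\gamma)}\le4\varepsilon s^2\beta .
\]
\end{theorem}
\begin{IEEEproof}
The first input has norm at most $r_c=\xi r$, which gives the bound on the power.
If $\|\bZ\|<r$, the second controller recovers $\bX_1$ exactly. Its output is
always at least as close to the observation as $\bX_1$ is, so its error has norm
at most $2\|\bZ\|$.\footnote{These two properties also hold for the decoder
analyzed in~\cite{GPS}, which returns the observation itself when that lies in no
packing sphere. All our results hold for either decoder.} By~\eqref{eq:outside},
\[
\bar J_2^{(\gamma)}\le\frac4m\E\big[\|\bZ\|^2\ind{\|\bZ\|\ge r}\big]
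\le4\beta\,\E\big[s^2T\ind{T\ge L^2}\big]=4\varepsilon s^2\beta .
\]
\end{IEEEproof}

\section{A lower bound on the cost}
\label{sec:lower}

For $P\ge0$, define
\begin{equation}
\kappa=\frac{p^{2/m}e^{d-1}\,\sigma_0^2s^2}{(\sigma_0+\sqrt P)^2+ds^2},
\qquad
\eta(P,s,L)=\beta p\Big(\big(\sqrt\kappa-\sqrt P\big)^+\Big)^2,
\label{eq:eta}
\end{equation}
where $t^+=\max(t,0)$. These are exactly the functions $\kappa_2$ and $\eta$
of~\cite{GPS}, where $s$, $p$ and $d$ are called $\sigma_G$, $1/c_m(L)$ and
$d_m(L)$.\footnote{There $d_m(L)$ is defined as
$\Pr(\chi^2_{m+2}\le mL^2)/\Pr(\chi^2_m\le mL^2)$. This equals $d$ because the
$\chi^2_m$ density $g_m(t)=t^{m/2-1}e^{-t/2}/(2^{m/2}\Gamma(m/2))$ satisfies
$t\,g_m(t)=m\,g_{m+2}(t)$.} The next statement is thus the lower bound
of~\cite[Theorem~3]{GPS}.

We prove it by comparing the joint density of the state and the observation with
a second density, built in the reverse order from the decoder. This fuses the
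steps of the classical source-channel converse~\cite{CT} into one instance of
Gibbs' inequality. Auxiliary densities are a familiar tool in such converses; see,
for example,~\cite{KV}.

\begin{theorem}
\label{thm:lower}
Every strategy $\gamma$ of finite power $P$ satisfies
$\bar J_2^{(\gamma)}\ge\eta(P,s,L)$ for all $s\ge1$ and $L>0$.
\end{theorem}
\begin{IEEEproof}
Let $\bY=\bX_1+s\bZ$, write $\E'$ for expectation conditioned on $T<L^2$, and put
$\Delta=\frac1m\E'\|\bX_1-\gamma_2(\bY)\|^2$. Applying~\eqref{eq:inside} to
$F(\bz)=\frac1m\E\|\bX_1-\gamma_2(\bX_1+\bz)\|^2$ gives
$\bar J_2^{(\gamma)}\ge\beta p\Delta$. It remains to show that
$(\sqrt P+\sqrt\Delta)^2\ge\kappa$, and we may assume $\Delta<\infty$.

Take any $a>(\sqrt P+\sqrt\Delta)^2$, and let $b=(\sigma_0+\sqrt P)^2+ds^2$. After
conditioning, $\bX_0$ keeps its law and is still independent of $\bZ$, while
$\E'\bZ=0$ and $\E'\|\bZ\|^2=md$. The triangle inequality in mean square therefore
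gives
\begin{equation}
\E'\|\bX_0-\gamma_2(\bY)\|^2\le ma,\qquad
\E'\|\bY\|^2=\E\|\bX_1\|^2+mds^2\le mb .
\label{eq:moments}
\end{equation}
Consider the functions
\begin{align*}
f(\bx,\by)&=p^{-1}\varphi_{\sigma_0^2}(\bx)\,
\varphi_{s^2}\big(\by-\bx-\gamma_1(\bx)\big)\ind{\|\by-\bx-\gamma_1(\bx)\|<r},\\
q(\bx,\by)&=\varphi_b(\by)\,\varphi_a\big(\bx-\gamma_2(\by)\big).
\end{align*}
The first is the conditional density of $(\bX_0,\bY)$. The second is also a
probability density, as one sees by integrating over $\bx$ first. Hence
$\E'[(q/f)(\bX_0,\bY)]\le1$. By Jensen's inequality and~\eqref{eq:moments},
\begin{align*}
0&\ge\frac2m\,\E'\ln\frac{q(\bX_0,\bY)}{f(\bX_0,\bY)}\\
&=\ln\frac{p^{2/m}\sigma_0^2s^2}{ab}
+\frac1m\E'\left[\frac{\|\bX_0\|^2}{\sigma_0^2}+\|\bZ\|^2
-\frac{\|\bX_0-\gamma_2(\bY)\|^2}{a}-\frac{\|\bY\|^2}{b}\right]\\
&\ge\ln\frac{p^{2/m}\sigma_0^2s^2}{ab}+(1+d-1-1)=\ln\frac\kappa a .
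\end{align*}
So $a\ge\kappa$. Let $a$ decrease to $(\sqrt P+\sqrt\Delta)^2$.
\end{IEEEproof}

\section{Linear and lattice-based strategies are optimal up to a factor $36\xi^2$}
\label{sec:ratio}

\begin{theorem}[Constant-factor optimality]
\label{thm:main}
Let $\Lambda$ be any lattice in $\R^m$, with packing-covering ratio $\xi$, and let
$\eta^*(P)=\sup_{s\ge1,\,L>0}\eta(P,s,L)$. For all $k,\sigma_0>0$,
\[
\inf_{P\ge0}\big(k^2P+\eta^*(P)\big)\;\le\;\bar J_{\min}\;\le\;
36\xi^2\inf_{P\ge0}\big(k^2P+\eta^*(P)\big).
\]
The upper bound is met by zero-forcing, by zero-input, or by the lattice strategy
for a scaled copy of $\Lambda$. In every dimension, $\Lambda$ can be chosen so that
$36\xi^2\le324$.
\end{theorem}
\begin{IEEEproof}
The left inequality follows from Theorem~\ref{thm:lower}. For the right one, we
show that for each $P\ge0$ one of the three strategies satisfies
\begin{equation}
P^{(\gamma)}\le36\xi^2P\qquad\text{and}\qquad
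\bar J_2^{(\gamma)}\le26\,\eta^*(P).
\label{eq:goal}
\end{equation}
It then suffices to take $P$ to be a minimizer of $k^2P+\eta^*(P)$. One exists
because $\eta^*\ge0$ is a supremum of continuous functions, hence lower
semicontinuous.

If $P\ge\sigma_0^2/36$, zero-forcing satisfies~\eqref{eq:goal}. So let
$P<\sigma_0^2/36$, and set
\[
L=3,\qquad s=\max\big(1,2\sqrt P\big),\qquad
M=\frac{\sigma_0^2s^2}{\sigma_0^2+s^2}.
\]
We compare both sides with $\beta M$.

\emph{The lower bound is at least $\beta M/26$.} The third chi-square moment gives
$\E T^3=(1+\frac2m)(1+\frac4m)\le15$. Hence
$\varepsilon\le\E T^3/81<\frac15$ and $p\ge1-\frac\varepsilon9>\frac{44}{45}$.
Since $e^{d-1}\ge d$,
\[
p^{2/m}e^{d-1}\ge p^2d=p(1-\varepsilon)>\frac{44}{45}\cdot\frac45>\Big(\frac78\Big)^2 .
\]
The denominator of $\kappa$ in~\eqref{eq:eta} is at most
$(\frac76)^2(\sigma_0^2+s^2)$. Thus
\[
\frac\kappa M\ge\Big(\frac34\Big)^2,\qquad\text{while}\qquad
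\frac PM=\frac P{\sigma_0^2}+\frac P{s^2}\le\frac1{36}+\frac14<\Big(\frac{11}{20}\Big)^2 .
\]
It follows that $\sqrt\kappa-\sqrt P\ge\sqrt M/5$, so
$\eta^*(P)\ge\beta pM/25\ge\beta M/26$.

\emph{Second-stage cost $\beta M$ is achievable with power at most $36\xi^2P$.}
If $s=1$, then $\beta=1$, and zero-input has second-stage cost exactly $M$.
Otherwise $s^2=4P<\sigma_0^2/9$, so $s^2=(1+s^2/\sigma_0^2)M\le\frac{10}9M$. By
Theorem~\ref{thm:upper}, the lattice strategy has power at most
$9\xi^2s^2=36\xi^2P$ and second-stage cost at most
$\frac45\cdot\frac{10}9\,\beta M<\beta M$.

This proves~\eqref{eq:goal}. Finally, every dimension has a lattice with $\xi\le3$.
This is a result of Rogers~\cite{Rog}, whose short argument is recalled in the
Appendix.
\end{IEEEproof}

For $m=1$ we have $\xi=1$, and the factor is $36$. For $m=2$ the hexagonal lattice
has $\xi=2/\sqrt3$, and the factor is $48$.

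\section{Discussion and conclusions}
\label{sec:conclusions}

The proof shows why the factor is uniform. All the exponential dependence on the
dimension and the power lies in $\beta$, which the two bounds share. Apart from
$\beta$ and $\xi$, the dimension enters the comparison only through $\E T^3\le15$
and $p^{2/m}\ge p^2$, and in both the scalar case is the worst.

The weight $k$ does not appear in~\eqref{eq:goal}. Together with
Theorem~\ref{thm:lower}, it says that any strategy can be replaced by a linear or
lattice-based one with at most $36\xi^2$ times its power and at most $26$ times
its second-stage cost. Park and Sahai~\cite{PS} use comparisons of this form for
infinite-horizon problems.

Theorem~\ref{thm:upper} uses only the two radii of $\Lambda$, and not its group
structure. A maximal set of points at mutual distances at least $1$ has
$r_p\ge\frac12$ and $r_c\le1$. If such quantizers are allowed, the factor is at
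most $144$ in every dimension. We chose $L$ and $s$ to keep the arithmetic short,
and we do not expect any of these constants to be sharp.

\appendices
\section{A lattice with $\xi\le3$}

The following greedy argument is due to Rogers~\cite{Rog}. Consider the lattices
that contain $\mathbb Z^m$ and whose nonzero vectors all have length at least $1$.
A fundamental cell of such a lattice has volume at least that of a ball of radius
$\frac12$, so the index of $\mathbb Z^m$ in it is bounded. Let $\Lambda$ be one of
largest index. Then $r_p=\frac12$.

Suppose some $\bx\in\frac13\Lambda$ had $\operatorname{dist}(\bx,\Lambda)\ge1$.
Then $\Lambda+\{0,\bx,-\bx\}$ would be a lattice of the same kind with three times
the index, which is impossible. So every point of $\frac13\Lambda$ is within
distance $1$ of $\Lambda$. Every point of $\R^m$ is within $r_c/3$ of
$\frac13\Lambda$, and hence $r_c\le r_c/3+1$. Thus $r_c\le\frac32$ and $\xi\le3$.

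\end{document}
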